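\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\PS}[1]{$(\mathrm{PS})_{#1}$}
\DeclareMathOperator{\divg}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf Sharp existence results for $(N,q)$-Laplacian problems with critical Trudinger-Moser nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Dirichlet problem for $-\Delta_N u-\Delta_q u=\mu|u|^{q-2}u+\lambda|u|^{N-2}u\,e^{|u|^{N'}}$ has a nontrivial solution in every bounded domain of $\R^N$, for all $1<q<N$ and all $\mu\in\R$, provided that $N\ge3$ and $\lambda>0$, or $N=2$ and $\lambda>e$. This was previously known for $q>N/2$ and sufficiently large $\lambda$. The solution lies below the compactness threshold, and it is nonnegative when $\mu$ is less than the first eigenvalue of the $q$-Laplacian. The constant $e$ is optimal for both of these conclusions: for each $\lambda\le e$ there are $\mu$ and disks for which they fail.
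\end{abstract}

\section{Introduction and main results}

The $(p,q)$-Laplacian
\[
\Delta_p\,u+\Delta_q\,u=\divg\left[\left(|\nabla u|^{p-2}+|\nabla u|^{q-2}\right)\nabla u\right],\qquad 1<q<p,
\]
is a sum of two operators that scale differently. In problems with critical growth the lower order one raises the energy of concentrating functions, and this interferes with the method of Brezis and Nirenberg \cite{BN}. For $p<N$, existence was therefore first obtained under size restrictions on the parameters (see, e.g., Yin and Yang \cite{YY} and Candito et al.\ \cite{CMP}). Ho et al.\ \cite{HPS} removed such restrictions for certain ranges of exponents.

For $p=N\ge2$ and a bounded domain $\Omega\subset\R^N$, criticality refers to the inequality
\begin{equation}\label{TM}
\sup_{u\in W,\ \norm{u}\le1}\,\int_\Omega e^{\alpha_N|u|^{N'}}dx<\infty
\end{equation}
of Trudinger \cite{T} and Moser \cite{M}. Here $W=W^{1,N}_0(\Omega)$, $\norm{u}=\norm[N]{\nabla u}$, $N'=N/(N-1)$, $\alpha_N=N\omega^{1/(N-1)}$, and $\omega$ is the area of the unit sphere of $\R^N$. We study the problem
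\begin{equation}\label{P}
\left\{\begin{aligned}
-\Delta_N\,u-\Delta_q\,u&=\mu\,|u|^{q-2}u+\lambda\,|u|^{N-2}u\,e^{|u|^{N'}}&&\text{in }\Omega\\[5pt]
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $1<q<N$, $\mu\in\R$, and $\lambda>0$. Without the two terms involving $q$, it was treated by Adimurthi \cite{A} and by Yang and Perera \cite{YP1} (see also Ho and Perera \cite{HP}). Problem \eqref{P} itself was introduced by Yang and Perera \cite{YP}, who found a nontrivial solution when $N/2<q<N$ and $\lambda\ge\lambda^\ast(\mu)$, for some $\lambda^\ast(\mu)$ that also depends on $q$ and $\Omega$. Variants with other lower order terms have been considered since (see, e.g., Jiang and Yang \cite{JY}), but we know of no stronger result for \eqref{P}. We will assume only that
\begin{equation}\label{H}
N\ge3\text{ and }\lambda>0,\qquad\text{or}\qquad N=2\text{ and }\lambda>e.
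\end{equation}
No regularity of $\partial\Omega$ is required.

Let $f(t)=|t|^{N-2}t\,e^{|t|^{N'}}$ and $g(t)=\mu|t|^{q-2}t+\lambda f(t)$, and let $F$ and $G$ be their primitives vanishing at $0$. By a solution of \eqref{P} we mean a critical point of the $C^1$-functional
\[
\Phi(u)=I(u)-\int_\Omega G(u)\,dx,\qquad I(u)=\int\left(\frac1N|\nabla u|^N+\frac1q|\nabla u|^q\right)dx,\qquad u\in W.
\]
Let $\Phi^+$ be obtained from $\Phi$ by replacing $G(u)$ with $G(u^+)$, where $u^\pm=\max\set{\pm u,0}$. Testing with $u^-$ shows that its critical points are nonnegative solutions. A \PS{c} sequence is one along which $\Phi\to c$ and $\Phi'\to0$, and the \PS{c} condition asks that each such sequence have a convergent subsequence. The compactness threshold is
\[
c^\ast=\alpha_N^{N-1}/N=N^{N-2}\,\omega,
\]
in the sense of the following slight refinement of \cite[Proposition 1.1]{YP}.

\begin{proposition}\label{PSprop}
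Let $c<c^\ast$. Any \PS{c} sequence of $\Phi$ converges weakly, along a subsequence, to a critical point $u$ with $\Phi(u)\le c$. If $u=0$, then the convergence is strong and $c=0$. The same holds for $\Phi^+$.
\end{proposition}

Denote by
\[
\mu_1=\inf_{u\in W^{1,q}_0(\Omega)\setminus\set{0}}\,\frac{\norm[q]{\nabla u}^q}{\norm[q]{u}^q}>0
\]
the first Dirichlet eigenvalue of $-\Delta_q$. Our first result concerns nonnegative solutions.

\begin{theorem}\label{T1}
Let $1<q<N$ and assume \eqref{H}. If $\mu<\mu_1$, then problem \eqref{P} has a nonnegative nontrivial solution $u$ with $\Phi(u)<c^\ast$.
\end{theorem}

The proof uses concentrating functions supported in balls of radius comparable to $r$, whose height is chosen so that the $q$-energy is of order $r^N$. Their maximal energy turns out to be below $c^\ast$ by at least a multiple of $r^N$. Shrinking supports were used for $p<N$ in \cite{HPS}, and the core of our functions is modeled on that of Carleson and Chang \cite{CC}.

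Our second result covers all the remaining values of $\mu$, including the eigenvalues of $-\Delta_q$.

\begin{theorem}\label{T2}
Let $1<q<N$ and assume \eqref{H}. If $\mu\ge\mu_1$, then problem \eqref{P} has a nontrivial solution $u$ with $\Phi(u)<c^\ast$.
\end{theorem}

One would like to allow all $\lambda>0$ in the plane as well, where $c^\ast=2\pi$. This is not possible.

\begin{theorem}\label{T3}
Let $N=2$ and $1<q<2$. Assume that $0<\lambda<e$ and $\mu\in\R$, or that $\lambda=e$ and $\mu<0$. If $\Omega$ is a sufficiently small disk, then problem \eqref{P} has no nonnegative nontrivial solution, and no nontrivial solution with $\Phi(u)<2c^\ast$.
\end{theorem}

Thus, for given $N$, $q$, and $\lambda>0$, a nonnegative nontrivial solution exists for every $\Omega$ and every $\mu<\mu_1$ if and only if \eqref{H} holds. Likewise, a nontrivial solution below $c^\ast$ exists for every $\Omega$ and every $\mu\in\R$ if and only if \eqref{H} holds. The plane plays here the role of dimension three in \cite{BN}. We do not know whether sign-changing solutions with energy at least $2c^\ast$ exist in the situation of Theorem \ref{T3}.

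The linking argument of \cite{YP} needs $\Phi$ to be nonpositive on a cone associated with the eigenvalues below $\mu$, and this fails for small $\lambda$. We will instead deduce Theorem \ref{T2} from the following abstract result, which makes no reference to a spectrum. We write $\Phi^a=\set{u:\Phi(u)\le a}$.

\begin{theorem}\label{T4}
Let $\Phi$ be an even $C^1$-functional on a Banach space $W$ with $\Phi(0)=0$, and let $c^\ast>0$. Assume the following.
\begin{enumerate}
\item[$(A_1)$] There are $\rho>0$ and a closed subspace $Z$ of finite codimension such that $\Phi$ is bounded below on $\set{\norm{u}\le\rho}$ and positive on $Z\cap\set{\norm{u}=\rho}$.
\item[$(A_2)$] For each compact symmetric set $K\subset\Phi^0$ containing $0$, there are an odd continuous map $H:K\to W$ and $w\in W$ such that $\Phi(sw)\to-\infty$ as $s\to\infty$ and, for all $u\in K$ and $s\in\R$,
\[
\Phi(H(u))\le\Phi(u)+1,\qquad\Phi(H(u)+sw)\le\Phi(H(u))+\Phi(sw)<c^\ast.
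\]
\end{enumerate}
Then, for some $c\in[0,c^\ast)$, either $\Phi$ has a nonzero critical point at the level $c$ or the \PS{c} condition fails.
\end{theorem}

\begin{remark}
Condition $(A_1)$ and its use come from the symmetric mountain pass theorem of Ambrosetti and Rabinowitz \cite{AR}. To verify $(A_2)$ we make the supports of $H(u)$ and $w$ disjoint, as in Gazzola and Ruf \cite{GR}, after regularizing $K$ by iterating a solution operator, as in Degiovanni and Lancelotti \cite{DL}. The difficulty is that the cost of separating the supports must be smaller than the gain of order $r^N$. We achieve this by placing $w$ where the torsion function of $\Omega$ is small.
\end{remark}

\section{Preliminaries}

Here we prove Proposition \ref{PSprop} and Theorem \ref{T4}, and construct the concentrating functions. Elements of $W$ are extended by zero outside $\Omega$, and $C$ stands for various positive constants. By l'H\^opital's rule,
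\begin{equation}\label{Fas}
F(t)=\left(\frac1{N'}+o(1)\right)|t|^{N-N'}e^{|t|^{N'}}\quad\text{as }|t|\to\infty.
\end{equation}
In particular, $\Phi(sw)\to-\infty$ as $s\to\infty$ for each $w\ne0$. A standard consequence of \eqref{TM} is that $u\mapsto g(u)$ is continuous from $W$ to $L^2(\Omega)$. The vector field $a(\xi)=(|\xi|^{N-2}+|\xi|^{q-2})\,\xi$ satisfies
\begin{equation}\label{mon}
(a(\xi)-a(\xi'))\cdot(\xi-\xi')\ge C^{-1}|\xi-\xi'|^N.
\end{equation}

For $h\in L^2(\Omega)$, let $S(h)$ be the unique minimizer of $I(v)-\int_\Omega hv\,dx$ in $W$, that is, the solution of $-\divg a(\nabla v)=h$. By \eqref{mon}, the odd map $S:L^2(\Omega)\to W$ is continuous and order preserving. Moreover,
\begin{equation}\label{Linf}
\norm[\infty]{S(h)}\le C\norm[2]{h}^{1/(N-1)}.
\end{equation}
Indeed, let $v=S(h)$, $z=(|v|-t)^+$, and $A_t=\set{|v|>t}$. Testing with $z\operatorname{sgn}v$ gives $\norm{z}^{N-1}\le C\norm[2]{h}|A_t|^{1/4}$. Hence $\int_\Omega z\,dx\le C\norm[2]{h}^{1/(N-1)}|A_t|^{1+1/(8N-8)}$ for all $t>0$, and Stampacchia's lemma gives \eqref{Linf}.

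\begin{proof}[Proof of Proposition \ref{PSprop}]
Let $(u_j)$ be a \PS{c} sequence. By \eqref{Fas}, $F(t)\le tf(t)/(2N)+C$, so
\[
\Phi(u_j)-\frac1{2N}\Phi'(u_j)u_j\ge\frac1{2N}\norm{u_j}^N-C\norm{u_j}^q-C.
\]
Hence $(u_j)$ is bounded, and then so is $\int_\Omega u_jf(u_j)\,dx$. Along a subsequence, $u_j\to u$ weakly in $W$, a.e., and in $L^s(\Omega)$ for all $s<\infty$. Since $|g(t)|+|G(t)|=o(tf(t))$ as $|t|\to\infty$, Vitali's theorem gives $g(u_j)\to g(u)$ and $G(u_j)\to G(u)$ in $L^1(\Omega)$. In particular, $\Phi(u)\le c$.

As in Boccardo and Murat \cite{BM}, we test with $v_j=\max\set{-1,\min\set{u_j-u,1}}$. These functions are uniformly bounded and tend to $0$ weakly in $W$ and a.e., so
\[
\int_\Omega(a(\nabla u_j)-a(\nabla u))\cdot\nabla v_j\,dx\to0.
\]
By \eqref{mon}, $\nabla u_j\to\nabla u$ a.e.\ along a further subsequence. Then $a(\nabla u_j)\to a(\nabla u)$ weakly in $L^{N'}$. Thus $\Phi'(u)$ vanishes on $C_0^\infty(\Omega)$, and hence on $W$.

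If $u=0$, then $I(u_j)\to c<c^\ast$, so $\limsup\norm{u_j}^{N'}<\alpha_N$. By \eqref{TM}, $g(u_j)$ is bounded in $L^s(\Omega)$ for some $s>1$. Therefore $\norm{u_j}^N\le\int_\Omega g(u_j)u_j\,dx+o(1)\to0$, and $c=0$. The proof for $\Phi^+$ is the same, with $u_j^+$ in the nonlinear terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Suppose that the conclusion is false. For $0<b<c^\ast$, the Palais-Smale condition then holds at all levels in $[0,b]$, and $0$ is the only critical point at these levels. Under these conditions the second deformation lemma (see Chang \cite[Chapter I, Theorem 3.2]{Ch}) gives a retraction of $\Phi^b$ onto $\Phi^0$. It is obtained by following a pseudo-gradient flow, so it is odd when the pseudo-gradient field is chosen odd.

Let $D^m=[-1,1]^m$. We claim that for all $m\ge0$ and $M>0$ there is an odd continuous map
\begin{equation}\label{cell}
\gamma:D^m\to\Phi^0\quad\text{with}\quad\gamma(\partial D^m)\subset\Phi^{-M}.
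\end{equation}
For $m=0$ the boundary is empty and we take $\gamma=0$. Assume the claim for $m$, and take such a map $\gamma$ with $M+c^\ast+1$ in place of $M$. Apply $(A_2)$ to $K=\gamma(D^m)$. Since $H(0)=0$, we have $\Phi(sw)<c^\ast$ for all $s$. Choose $t$ with $\Phi(tw)\le-M-1$ and set
\[
\widetilde\gamma(x,s)=H(\gamma(x))+stw,\qquad(x,s)\in D^m\times[-1,1].
\]
This map is odd, $\max\Phi\circ\widetilde\gamma<c^\ast$, and $\Phi\circ\widetilde\gamma\le-M$ on $\partial D^{m+1}$. Composing it with the retraction proves the claim for $m+1$.

Now take $\gamma$ as in \eqref{cell} with $m>\operatorname{codim}Z$ and $-M<\inf_{\norm{u}\le\rho}\Phi(u)$. Then $U=\set{x\in D^m:\norm{\gamma(x)}<\rho}$ is a bounded symmetric open neighborhood of $0$ in $\R^m$, and $\norm{\gamma}=\rho$ on $\partial U$. By the Borsuk-Ulam theorem, $\gamma(x)\in Z$ for some $x\in\partial U$. Then $\Phi(\gamma(x))>0$, contrary to \eqref{cell}.
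\end{proof}

The constant $e$ will come from the fundamental solution of $\Delta+\Delta_q$ in the plane. For $1<q<2$ and $\rho>0$, define $P(\rho)>0$ and $\Gamma(\rho)$ by
\begin{equation}\label{Pdef}
P(\rho)+P(\rho)^{q-1}=\frac1\rho,\qquad\Gamma(\rho)=\int_\rho^\infty P(t)\,dt.
\end{equation}
Note that $P$ is smooth and $P'<0$.

\begin{lemma}\label{Green}
We have $\Gamma(\rho)=-\log\rho-1+O(\rho^{2-q})$ as $\rho\to0$, and
\[
\int_0^\infty P(t)^q\,t\,dt=\frac q{2(2-q)}.
\]
\end{lemma}

\begin{proof}
Since $P(t)>s$ exactly when $t<1/(s+s^{q-1})$, Fubini's theorem gives
\begin{gather*}
\Gamma(\rho)=\int_0^{P(\rho)}\frac{ds}{s+s^{q-1}}-\rho P(\rho)=\frac{\log(1+P(\rho)^{2-q})}{2-q}-\rho P(\rho),\\[5pt]
\int_0^\infty P^q\,t\,dt=\frac q2\int_0^\infty\frac{s^{1-q}}{(1+s^{2-q})^2}\,ds=\frac q{2(2-q)}.
\end{gather*}
The expansion of $\Gamma$ follows from $\rho P(\rho)=1+O(\rho^{2-q})$.
\end{proof}

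The next proposition is our main estimate. The function $\chi$ lets us use balls that are not contained in $\Omega$, which is why no boundary regularity will be needed.

\begin{proposition}\label{bubble}
Let $1<q<N$ and $\mu\in\R$, and assume \eqref{H}. There are $\Lambda>1$ and $\kappa,\theta>0$ with the following property. Let $0<r\le\theta$, let $B\subset\R^N$ be a ball of radius $\Lambda r$, and let $\chi\in W$ satisfy $0\le\chi\le1$ and
\begin{equation}\label{chi}
\int_B|\nabla\chi|^N\,dx+r^{-N}\,|B\cap\set{\chi\ne1}|\le\theta.
\end{equation}
Then there is a nonnegative $w\in W\setminus\set{0}$, vanishing outside $B\cap\set{\chi>0}$, such that
\[
\sup_{s\ge0}\,\Phi(sw)\le c^\ast-\kappa r^N.
\]
\end{proposition}

\begin{proof}
{\em Step 1: the profile.} If $N\ge3$, let $\rho_0=\rho_1=1$. If $N=2$, the numbers $0<\rho_0<\rho_1$ will be chosen below. Let $p(t)=1/t$ for $0<t\le\rho_0$, $p(t)=P(t)$ for $\rho_0<t\le\rho_1$, and $p(t)=0$ for $t>\rho_1$. Set $V(\rho)=\int_\rho^\infty p\,dt$, so that $V(\rho)=b-\log\rho$ for $\rho\le\rho_0$, with a constant $b$. For small $\eps>0$ set
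\[
V_\eps(y)=V\big(\sqrt{|y|^2+\eps^2}\big),\quad y\in\R^N,\qquad L=V_\eps(0)=b-\log\eps.
\]
Then $0\le V_\eps(y)\le V(|y|)$ and $|\nabla V_\eps(y)|\le\min\set{1/|y|,1/\eps}$. Hence, for some constant $E$,
\begin{equation}\label{IV}
I(V_\eps)\le\frac\omega N\,(L+E+o(1))\quad\text{as }\eps\to0.
\end{equation}

For $N=2$ we need the value of $E$. Since $\log(\rho_0/\eps)=L-\int_{\rho_0}^{\rho_1}P\,dt$ and $tP^2=P-tP^q$,
\[
\frac1{2\pi}\int|\nabla V_\eps|^2\,dy=\int_\eps^\infty p^2\left(1-\frac{\eps^2}{t^2}\right)t\,dt=L-\frac12-\int_{\rho_0}^{\rho_1}P^q\,t\,dt+o(1).
\]
Similarly, $\int|\nabla V_\eps|^q\,dy\le2\pi\int_0^\infty p^q\,t\,dt$. So we may take
\[
E=-\frac12+\frac{2-q}q\int_{\rho_0}^{\rho_1}P^q\,t\,dt+\frac{2\rho_0^{2-q}}{q(2-q)},
\]
while $b=\Gamma(\rho_0)-\Gamma(\rho_1)+\log\rho_0$. By Lemma \ref{Green}, $E\to0$ and $b\to-1$ as $\rho_0\to0$ and $\rho_1\to\infty$. Since $\lambda>e$, we can fix $\rho_0$ and $\rho_1$ so that
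\begin{equation}\label{neg}
E-b-\tfrac12-\tfrac12\log\lambda<0.
\end{equation}

In all dimensions we take $\Lambda=\rho_1+1$. Consider any sequence of triples $(r,B,\chi)$ along which $r$ and the left-hand side of \eqref{chi} tend to $0$. All limits below are taken along this sequence. It suffices to construct $w$ so that
\begin{equation}\label{goal}
\limsup\,r^{-N}\Big(\sup_{s\ge0}\Phi(sw)-c^\ast\Big)<0,
\end{equation}
since the failure of the proposition for all $\kappa=\theta=1/j$ would produce a sequence for which this is impossible. We place the origin at the center of $B$ and determine $\eps$ by
\[
L=N^{N-1}r^{-N},\qquad\text{so that}\qquad r^N\omega L=Nc^\ast,\quad(rL)^{N'}=NL.
\]

{\em Step 2: the center.} Let $\widetilde\chi(y)=\chi(ry)$ and $k(y)=(1+|y|^{1-N})(1+V(|y|))^N$. For $|y_0|<1$, consider
\begin{multline*}
\delta(y_0)=\int_{|y|<\rho_1}k(y)\left(|\nabla\widetilde\chi|+|\nabla\widetilde\chi|^N\right)(y_0+y)\,dy\\
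+\int_{|z|<\rho_1/\eps}1_{\set{\widetilde\chi\ne1}}(y_0+\eps z)\,(1+|z|^2)^{-NN'/2}\,dz.
\end{multline*}
Both weights are integrable on these sets, with bounded integrals. So $\int_{|y_0|<1}\delta(y_0)\,dy_0\to0$ by Fubini's theorem. Choose $y_0$ with $\delta(y_0)\to0$ and set
\[
w(x)=r\,\chi(x)\,V_\eps(x/r-y_0).
\]
Then $w\in W$ is nonnegative and vanishes outside $B\cap\set{\chi>0}$. For $m\in\set{q,N}$ and $x=r(y_0+y)$,
\[
|\nabla w(x)|^m\le|\nabla V_\eps(y)|^m+Ck(y)\left(|\nabla\widetilde\chi|+|\nabla\widetilde\chi|^N\right)(y_0+y).
\]
Also $\int w^q\,dx=o(r^N)$. Thus $A_q:=\int(|\nabla w|^q+|\mu|w^q)\,dx=O(r^N)$, and by \eqref{IV} there is $A_N\ge\norm{w}^N$ with
\[
\frac{A_N}N+\frac{A_q}q=c^\ast+r^N\left(\frac{\omega E}N+o(1)\right).
\]
Let $J(s)=A_Ns^N/N+A_qs^q/q$ and $\phi(s)=J(s)-\lambda\int F(sw)\,dx$, so that $\Phi(sw)\le\phi(s)$. Write $s=1+\sigma/L$. Since $A_N\to Nc^\ast$, we have, uniformly for bounded $\sigma$,
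\begin{equation}\label{J}
J(s)=c^\ast+r^N\big(\omega\,(E/N+\sigma)+o(1)\big),\qquad sJ'(s)\to Nc^\ast.
\end{equation}

{\em Step 3: the nonlinear term.} At a point $x=r(y_0+\eps z)$ where $\chi=1$ we have, uniformly for bounded $z$ and $\sigma$,
\[
(sw)^{N'}=NL\left[\Big(1+\frac\sigma L\Big)\Big(1-\frac{\log(1+|z|^2)}{2L}\Big)\right]^{N'}=NL+NN'\Big(\sigma-\frac{\log(1+|z|^2)}2\Big)+o(1).
\]
We integrate over those points with $z$ in an arbitrarily large ball, using \eqref{Fas}, $\eps^Ne^{NL}=e^{Nb}$, and $\delta(y_0)\to0$. With $C_N=\int_{\R^N}(1+|z|^2)^{-NN'/2}\,dz$, this gives, uniformly for bounded $\sigma$,
\begin{gather}
\label{Flow}\int F(sw)\,dx\ge r^N(NL)^{N-2}\left(\frac{C_N}{N'}\,e^{Nb+NN'\sigma}+o(1)\right),\\[5pt]
\label{flow}\int swf(sw)\,dx\ge r^N(NL)^{N-1}\left(C_N\,e^{Nb+NN'\sigma}+o(1)\right).
\end{gather}
In particular, $w\ne0$. Fix $\Sigma>|E|$ so large that $\lambda C_N\,e^{Nb+NN'\Sigma}>Nc^\ast$. Since $r^N(NL)^{N-1}\ge1$, \eqref{J} and \eqref{flow} show that eventually $\phi'(1+\Sigma/L)<0$. As $\phi'(s)/s^{N-1}$ is decreasing, $\phi$ decreases for $s\ge1+\Sigma/L$. For $0\le s\le1-\Sigma/L$,
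\[
\phi(s)\le J(1-\Sigma/L)=c^\ast-r^N\big(\omega\,(\Sigma-E/N)+o(1)\big).
\]
It remains to consider $|\sigma|\le\Sigma$. If $N\ge3$, then $r^{-N}(\phi(s)-c^\ast)\to-\infty$ uniformly by \eqref{J} and \eqref{Flow}. If $N=2$, then $C_2=\pi$, and the inequality $e^x\ge1+x$ gives
\[
r^{-2}(\phi(s)-c^\ast)\le\pi\left(E+2\sigma-\frac\lambda2\,e^{2b+4\sigma}\right)+o(1)\le\pi\left(E-b-\frac12-\frac12\log\lambda\right)+o(1).
\]
In view of \eqref{neg}, this proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The following lemma holds for all $N\ge2$, $1<q<N$, and $\lambda>0$.

\begin{lemma}\label{MP}
Let $\mu<\mu_1$. If $\sup_{s\ge0}\Phi(sw)<c^\ast$ for some nonnegative $w\in W\setminus\set{0}$, then problem \eqref{P} has a nonnegative nontrivial solution $u$ with $\Phi(u)<c^\ast$.
\end{lemma}

\begin{proof}
We have $F(t)\le|t|^N/N+|t|^{N+N'}e^{|t|^{N'}}$. Since $W$ is compactly embedded in $L^N(\Omega)$,
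\[
\frac\lambda N\norm[N]{u}^N\le\frac1{2N}\norm{u}^N+C\norm[q]{u}^N\le\frac1{2N}\norm{u}^N+C\norm{u}^{N-q}\norm[q]{\nabla u}^q.
\]
With the H\"older inequality and \eqref{TM}, this gives, for small $\norm{u}$,
\[
\Phi^+(u)\ge\frac1{2N}\norm{u}^N-C\norm{u}^{N+N'}+\left[\frac1q\Big(1-\frac{\mu^+}{\mu_1}\Big)-C\norm{u}^{N-q}\right]\norm[q]{\nabla u}^q\ge\frac1{4N}\norm{u}^N.
\]
Choose $t>0$ with $\Phi^+(tw)<0$. The mountain pass level $c$ of $\Phi^+$ over paths from $0$ to $tw$ satisfies $0<c\le\sup_{s\ge0}\Phi(sw)<c^\ast$, and there is a \PS{c} sequence. Proposition \ref{PSprop} gives a nontrivial critical point $u\ge0$ of $\Phi^+$ with $\Phi(u)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on some ball. Then \eqref{chi} holds on every smaller concentric ball, so Proposition \ref{bubble} provides the function $w$ required in Lemma \ref{MP}.
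\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section \eqref{H} holds and $\mu\ge\mu_1$, so $G$ is even, convex, and nonnegative. For a constant $\delta>0$, let $\psi_\delta=S(\delta)\ge0$ be the corresponding torsion function. Comparison with the positive radial solutions of $-\divg a(\nabla v)=\delta$ in balls contained in $\Omega$ shows that $\psi_\delta$ is bounded away from zero on compact subsets of $\Omega$.

First we replace a compact subset of $\Phi^0$ with one that is dominated by $\psi_\delta$ near the boundary.

\begin{lemma}\label{dom}
Assume that $\Phi$ has no nonzero critical point at the level $0$. Let $K\subset\Phi^0$ be compact and symmetric, and let $\delta>0$. Then there are an odd continuous map $H_0:K\to W$ and a nonnegative $\varphi\in C_0^\infty(\Omega)$ such that
\[
|H_0(u)|\le\psi_\delta+\varphi,\qquad\Phi(H_0(u))\le\min\set{0,\Phi(u)+1/2}\qquad\forall u\in K.
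\]
\end{lemma}

\begin{proof}
The map $T:W\to W$, $Tu=S(g(u))$, is odd and continuous. By the convexity of $G$ and the minimizing property of $Tu$,
\[
\Phi(Tu)\le I(Tu)-\int_\Omega\big[G(u)+g(u)(Tu-u)\big]\,dx\le\Phi(u).
\]
The last inequality is strict unless $Tu=u$, that is, unless $u$ is a critical point. Hence $\Phi(T^2u)<0$ for all $u\in K\setminus\set{0}$.

By \eqref{Linf}, $\norm[\infty]{Tu}\to0$ as $u\to0$ in $W$. So there is $\rho>0$ such that $\norm{u}\le2\rho$ implies $|g(Tu)|\le\delta$, and hence $|T^2u|\le\psi_\delta$. By compactness, there is $\beta\in(0,1/2)$ such that $\Phi(T^2u)\le-\beta$ for all $u\in K$ with $\norm{u}\ge\rho$. There is also $\eta>0$ such that $\Phi(v)\le\Phi(T^2u)+\beta$ whenever $u\in K$ and $\norm{v-T^2u}\le\eta$.

A finite partition of unity on $K$ gives a continuous map $\Pi$ from $K$ into a finite dimensional subspace of $C_0^\infty(\Omega)$ with $\norm{\Pi(u)-T^2u}\le\eta$. Replacing $\Pi(u)$ with $(\Pi(u)-\Pi(-u))/2$, we may assume that $\Pi$ is odd. Choose $\varphi\in C_0^\infty(\Omega)$ with $|\Pi(u)|\le\varphi$ for all $u\in K$. Then
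\[
H_0(u)=(1-\sigma(u))\,T^2u+\sigma(u)\,\Pi(u),\qquad\sigma(u)=\min\set{1,(\norm{u}/\rho-1)^+},
\]
has the stated properties.
\end{proof}

Next we show that functions dominated in this way can be cleared from the support of a concentrating function at a small cost.

\begin{lemma}\label{room}
There is $\delta>0$ with the following property. For each nonnegative $\varphi\in C_0^\infty(\Omega)$, there are $\eps\in(0,1/2)$ and nonnegative $\vartheta,w\in W$ such that
\[
w\ne0,\qquad\vartheta w=0\ \text{a.e.},\qquad\sup_{s\in\R}\,\Phi(sw)\le c^\ast-2\eps,
\]
and the truncation $H_1(v)=\max\set{-\vartheta,\min\set{v,\vartheta}}$ satisfies
\[
\Phi(H_1(v))\le\Phi(v)+\eps\quad\text{for all }v\in W\text{ with }|v|\le\psi_\delta+\varphi.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$, $\kappa$, and $\theta$ be as in Proposition \ref{bubble}. For $\tau,r\in(0,1)$, set
\[
\delta=\tau^N,\qquad\psi=\psi_\delta,\qquad t=\tau r,\qquad\xi=\min\set{\psi/t,4}\in W.
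\]
The constants $C$ below do not depend on $\tau$, $r$, or $\varphi$. Fix a ball $B_{2d}(x_1)$ with closure in $\Omega$. Given $\tau$ and $\varphi$, we take $r\le\theta$ so small that $2\Lambda r<d$, $\kappa r^N<1$, and $\xi=4$ a.e.\ on $B_{2d}(x_1)\cup\operatorname{supp}\varphi$.

Testing the equation for $\psi$ with $t\xi$ gives $t^N\norm{\xi}^N\le4t\delta\,|\Omega|$, that is,
\[
\int_{\R^N}|\nabla\xi|^N\,dx\le4\,|\Omega|\,\tau\,r^{1-N}.
\]
There are at least $r^{1-N}/C$ disjoint parallel infinite cylinders of radius $2\Lambda r$ whose axes meet $B_d(x_1)$. On one of them, the integral of $|\nabla\xi|^N$ is at most $C\tau$. As a ball of radius $2\Lambda r$ slides along this cylinder, the mean value of $\xi$ over it varies continuously and takes the values $4$ and $0$. So the mean is $3/2$ on one such ball $B'$. By the Poincar\'e inequality,
\begin{equation}\label{tube}
\int_{B'}|\nabla\xi|^N\,dx+r^{-N}\,\big|B'\cap\set{\xi\notin[1,2]}\big|\le C\tau.
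\end{equation}
Let $B$ be the concentric ball of radius $\Lambda r$, and let $\chi=\min\set{1,\xi,(3-\xi)^+}\in W$. If $C\tau\le\theta$, then \eqref{chi} holds. Proposition \ref{bubble} then gives $w$, vanishing outside $B\cap\set{\xi<3}$, with $\sup_s\Phi(sw)\le c^\ast-2\eps$, where $\eps=\kappa r^N/2$.

Take a Lipschitz function $\eta$ with $0\le\eta\le1$, $\eta=1$ on $B$, $\eta=0$ outside $B'$, and $|\nabla\eta|\le1/r$. Set
\[
\zeta=\min\set{1,4-\xi},\qquad\vartheta=\psi+\varphi-t\,\eta\,\xi\zeta\in W,\qquad D=B'\cap\set{\xi<4}.
\]
Outside $D$ we have $\vartheta=\psi+\varphi$. On $D$ we have $\varphi=0$ and $\vartheta=t\xi\,(1-\eta\zeta)$. Hence $\vartheta\ge0$ and $\vartheta w=0$. Moreover, $|\nabla\vartheta|\le Ct\,(|\nabla\xi|+1/r)$ a.e.\ on $D$, so \eqref{tube} and the H\"older inequality give
\[
\int_D|\nabla\vartheta|^N\,dx\le C\tau^Nr^N,\qquad\int_D|\nabla\vartheta|^q\,dx\le C\tau^qr^N.
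\]

If $|v|\le\psi+\varphi$, then the set where $H_1(v)\ne v$ is contained in $D$. On this set $|\nabla H_1(v)|=|\nabla\vartheta|$ and $|v|\le4t$ a.e. Therefore
\[
\Phi(H_1(v))-\Phi(v)\le C\tau^qr^N+|B'|\,G(4t)\le C\tau^qr^N.
\]
It remains to fix $\tau$, and with it $\delta$, so small that $C\tau\le\theta$ and $C\tau^q\le\kappa/2$. This choice does not depend on $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $\Phi$ has no nonzero critical point below the level $c^\ast$. By Proposition \ref{PSprop}, it then satisfies the \PS{c} condition for all $c<c^\ast$. This contradicts Theorem \ref{T4} once we verify $(A_1)$ and $(A_2)$.

Fix $\rho>0$ with $4\rho^{N'}\le\alpha_N$. By \eqref{TM}, $G(u)$ is bounded in $L^2(\Omega)$ for $\norm{u}\le\rho$, so $\Phi$ is bounded on this ball. Let $Z_n$ consist of the elements of $W$ that are orthogonal in $L^2(\Omega)$ to the first $n$ members of an orthonormal basis. If $u_n\in Z_n$ and $\norm{u_n}=\rho$, then $u_n\to0$ weakly in $W$. Hence $\int_\Omega G(u_n)\,dx\to0$ by Vitali's theorem, and $\liminf\Phi(u_n)\ge\rho^N/N$. So $(A_1)$ holds with $Z=Z_n$ for large $n$.

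Let $K\subset\Phi^0$ be compact and symmetric. Take $\delta$ from Lemma \ref{room}, then $H_0$ and $\varphi$ from Lemma \ref{dom}, and then $\eps$, $w$, and $H_1$ from Lemma \ref{room}. The map $H=H_1\circ H_0$ is odd and continuous, and
\[
\Phi(H(u))\le\min\set{\eps,\Phi(u)+1}\quad\forall u\in K.
\]
Since $H(u)\,w=0$ a.e.,
\[
\Phi(H(u)+sw)=\Phi(H(u))+\Phi(sw)\le c^\ast-\eps.
\]
So $(A_2)$ holds as well.
\end{proof}

\section{Proof of Theorem \ref{T3}}

In this section $N=2$, $\Omega=B_R$ is a disk centered at the origin, and $u$ is a nonnegative nontrivial solution of \eqref{P}. By \eqref{Linf}, $u$ is bounded, so $u\in C^1(\overline{B_R})$ by Lieberman \cite{L}. Since $g(u)\ge-|\mu|u^{q-1}$, the strong maximum principle and the boundary point lemma (see Pucci and Serrin \cite[Chapter 5]{PS}) give $u>0$ in $B_R$ and $\nabla u\ne0$ on $\partial B_R$.

We use the following facts on continuous Steiner symmetrization, due to Brock \cite{B} (see in particular Theorems 6.1 and 6.2 there, and the summary in \cite[Section 2]{CWZ}). Let $v\ge0$ be a Lipschitz function on $\R^2$ that vanishes outside $B_R$ and is $C^1$ on $\set{0<v<\max v}$.
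\begin{enumerate}
\item[(i)] Its symmetrizations $v^t$, $t\ge0$, in any direction are Lipschitz, vanish outside $B_R$, are equimeasurable with $v$, and satisfy $\norm[\infty]{v^t-v}\le Ct$ and $I(v^t)\le I(v)$.
\item[(ii)] Suppose that $I(v^t)-I(v)=o(t)$ as $t\to0$ for every direction. Then the set $\set{0<v<\max v,\ \nabla v\ne0}$ is a disjoint union of open annuli, possibly with inner radius zero. On each of them $v$ is radially symmetric and strictly decreasing about the center, and in the inner disk $v$ is not smaller than on the inner circle.
\end{enumerate}

\begin{lemma}\label{radial}
The solution $u$ is radial, and $u_r<0$ for $0<r<R$.
\end{lemma}

\begin{proof}
By (i), the convexity of $I$, and the uniform continuity of $g$ on bounded sets,
\[
0\ge I(u^t)-I(u)\ge\int_{B_R}g(u)(u^t-u)\,dx=\int_{B_R}\big(G(u^t)-G(u)\big)\,dx+o(t)=o(t).
\]
So (ii) applies. A thin collar of $\partial B_R$ is connected and hence lies in one of the annuli, which must be of the form $\set{r_0<|x|<R}$. Suppose that $r_0>0$. The circle $|x|=r_0$ meets none of the annuli, so $\nabla u=0$ on it. The divergence theorem then gives
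\[
\int_{|x|<r_0}g(u)\,dx=0,\qquad\int_{r_0<|x|<R}g(u)\,dx>0.
\]
Let $u_0$ be the value of $u$ on this circle, and note that $g(t)/t^{q-1}$ is strictly increasing for $t>0$. If $g(u_0)>0$, then the first integral is positive. If $g(u_0)\le0$, then the second one is negative. Hence $r_0=0$.
\end{proof}

Set $p=-u_r$. The equation becomes
\begin{equation}\label{ode}
Q(r):=r\,(p+p^{q-1})=\int_0^rg(u(t))\,t\,dt,
\end{equation}
and $p=P(r/Q)$ in the notation of \eqref{Pdef}. Let
\[
\gamma=u(0),\qquad\ell=\log\gamma,\qquad\eta=\gamma^{-2}\ell^4,\qquad r_2=\gamma^{-10/(2-q)}.
\]
From now on, constants depend only on $q$, $\lambda$, and $\mu$.

\begin{lemma}\label{asym}
If $\gamma$ is sufficiently large, then $R>r_2$, and $Q_2=Q(r_2)$ satisfies
\begin{equation}\label{match}
Q_2=\frac{2+O(\eta)}\gamma,\qquad u(r_2)=Q_2\left[\Gamma\Big(\frac{r_2}{Q_2}\Big)+\frac12\log\frac e\lambda+O(\eta)\right].
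\end{equation}
\end{lemma}

\begin{proof}
Let primes denote derivatives with respect to $s=\log r^2$, and set
\[
\beta=\frac Q2,\qquad m=\frac\lambda4\,e^{s+u^2},\qquad\eps=\frac r2\,p^{q-1},\qquad\nu=\frac\mu4\,r^2u^{q-1}.
\]
Then
\begin{equation}\label{sys}
u'=-\beta+\eps,\qquad\beta'=um+\nu,\qquad m'=m\,(1+2uu').
\end{equation}
We have $|\nu|\le C\gamma r^2$ and, wherever $\beta\le1$, $0\le\eps\le r^{2-q}$.

{\em Step 1: the core.} Let $\tau=s+\gamma^2+\log(\lambda\gamma^2/4)$, $U=\gamma(\gamma-u)$, and $k=\gamma\beta$. Then
\[
U'=k-\gamma\eps,\qquad\gamma^2m=e^{\tau-2U+U^2/\gamma^2}.
\]
We compare $U$ and $k$ with $U_0=\log(1+e^\tau)$ and $k_0=U_0'$, which satisfy $k_0'=e^{\tau-2U_0}=k_0-k_0^2$. All four functions tend to $0$ as $\tau\to-\infty$. Let $\tau_1=10\ell$, and let $(-\infty,\bar\tau)$ be the largest interval with $\bar\tau\le\tau_1$ on which $r<R$ and $|U-U_0|\le1$. On this interval $U=O(\ell)$, and both $\gamma^2m$ and $k'$ are of the form
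\begin{equation}\label{kprime}
k_0'\,\big(1+O(|U-U_0|+\gamma^{-2}\ell^2)\big).
\end{equation}
In particular, $k\le C$. Since $r^2=O(e^{\tau-\gamma^2})$, the integrals of $\eps$ and $|\nu|$ over this interval are $O(\gamma^{-n})$ for every $n$. Integrating twice gives
\[
|U-U_0|(\tau)\le C\gamma^{-2}+C\int_{-\infty}^\tau(\tau-t)\,k_0'(t)\left(|U-U_0|(t)+\gamma^{-2}\ell^2\right)dt.
\]
Now $\tau-t\le(1+\tau^+)(1+|t|)$, and $(1+|t|)^2k_0'(t)$ is integrable on $\R$. Gronwall's inequality therefore gives $|U-U_0|/(1+\tau^+)\le C\gamma^{-2}\ell^2$. Hence $\bar\tau=\tau_1$ for large $\gamma$, and by \eqref{kprime},
\begin{equation}\label{core}
U=U_0+O(\eta/\ell),\quad k=k_0\,(1+O(\eta/\ell)),\quad\gamma^2m=k_0'\,(1+O(\eta/\ell))\quad\text{for }\tau\le\tau_1.
\end{equation}

{\em Step 2: leaving the core.} The estimate for $k$ in \eqref{core} is not accurate enough to continue the solution over an interval of length $\gamma^2$. To improve it we use the function $\mathcal E=\beta-u\beta^2-um$, modeled on the one used for semilinear equations by Atkinson and Peletier \cite{AP}. It vanishes at $-\infty$, and by \eqref{sys},
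\[
\mathcal E'=(\beta-\eps)(\beta^2+m)+\nu\,(1-2u\beta)-2u^2m\,\eps.
\]
Since $k_0\,(k_0^2+k_0')=k_0^2=(U_0-k_0)'$, \eqref{core} gives
\[
\gamma^3\mathcal E(\tau_1)=(1+O(\eta/\ell))\,(U_0-k_0)(\tau_1)+O(\gamma^{-2})=\tau_1-1+O(\eta).
\]
Let the subscript $1$ denote values at $\tau_1$. By \eqref{core},
\[
\gamma\beta_1=1+O(\eta/\ell),\qquad m_1=O(\gamma^{-12}),\qquad u_1^2=\gamma^2-2\tau_1+O(\eta).
\]
Hence $u_1/\beta_1-u_1^2=u_1\,(\mathcal E(\tau_1)+u_1m_1)/\beta_1^2=\tau_1-1+O(\eta)$, and so
\begin{equation}\label{d}
d:=s_1+\frac{u_1}{\beta_1}=\log\frac4{e\lambda\gamma^2}+O(\eta).
\end{equation}

{\em Step 3: the neck.} Let $s_2=\log r_2^2\le-20\ell$ and $\bar u(s)=\beta_1(d-s)$, so that $\bar u(s_1)=u_1$. The interval $[s_1,s_2]$ has length at most $\gamma^2$, and $\ell/\gamma\le\bar u\le\gamma$ on it. The convex function $e^{s+\bar u^2}$ is $O(\gamma^{-12})$ at both endpoints, and hence on the whole interval. As long as $|u-\bar u|\le1/\gamma$, we thus have $u>0$ and $m=O(\gamma^{-12})$. Then \eqref{sys} gives successively
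\[
\beta'=O(\gamma^{-11}),\qquad\beta=\beta_1+O(\gamma^{-9}),\qquad u-\bar u=O(\gamma^{-7}+r_2^{2-q})=O(\gamma^{-7}).
\]
By continuity, $R>r_2$ and these estimates hold up to $s_2$. This gives the formula for $Q_2$ and, with \eqref{d},
\[
u(r_2)=\frac{Q_2}2\left[\log\frac{Q_2^2}{e\lambda r_2^2}+O(\eta)\right].
\]
Since $(r_2/Q_2)^{2-q}=O(\gamma^{-9})$, \eqref{match} follows from Lemma \ref{Green}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that there are nonnegative nontrivial solutions for a sequence of radii $R\to0$. Testing the equation with $u$ gives $\mu_1(B_R)\le\mu+\lambda\gamma^{2-q}e^{\gamma^2}$, so $\gamma\to\infty$ and Lemma \ref{asym} applies. On $[r_2,R]$ we have $u\le u(r_2)=O(\ell/\gamma)$, and hence
\begin{equation}\label{gsmall}
g(u)=(\mu+o(1))\,u^{q-1}.
\end{equation}
Since $p=P(r/Q)$ and $P$ is decreasing, a bound $Q\le\bar Q$ on $[r_2,r]$ implies
\begin{equation}\label{drop}
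u(r)\ge u(r_2)-\bar Q\,\Gamma(r_2/\bar Q)+\bar Q\,\Gamma(r/\bar Q).
\end{equation}

First let $\lambda<e$. Fix $Y>1$ and set $r_3=\min\set{R,YQ_2}$. By \eqref{ode} and \eqref{gsmall}, for large $\gamma$,
\[
Q\le Q_2+CY^2Q_2^2\,(\ell/\gamma)^{q-1}\le\bar Q:=(1+1/\gamma)\,Q_2\quad\text{on }[r_2,r_3].
\]
By Lemma \ref{Green}, $\bar Q\,\Gamma(r_2/\bar Q)=Q_2\,(\Gamma(r_2/Q_2)+o(1))$. So \eqref{match} and \eqref{drop} give
\begin{equation}\label{plateau}
u(r_3)\ge\frac{Q_2}4\,\log\frac e\lambda>0
\end{equation}
for large $\gamma$. In particular, $r_3=YQ_2<R$. For $r_3\le r\le R$,
\[
p^{q-1}\le\frac Qr\le\frac{2Q_2}r+Cr\,u(r_3)^{q-1}.
\]
Integrating $p$ over $[r_3,R]$, we obtain
\[
u(r_3)\le CY^{-(2-q)/(q-1)}\,Q_2+CR^{q/(q-1)}\,u(r_3),
\]
with $C$ independent of $Y$. If $Y$ was fixed large enough, this contradicts \eqref{plateau} as $R\to0$.

Now let $\lambda=e$ and $\mu<0$. Then $g(u)\le\mu u^{q-1}/2$ and $Q\le Q_2$ on $[r_2,R]$. By \eqref{match} and \eqref{drop},
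\[
u(r)\ge Q_2\,(\Gamma(r/Q_2)-C\eta).
\]
Hence, for large $\gamma$, $R>2Q_2$ and $u\ge\Gamma(2)\,Q_2/2$ on $[r_2,2Q_2]$. It follows from \eqref{ode} that $Q(r)\le Q_2\,(1-c_1Q_2^q)$ for $r\ge Q_2$, with a constant $c_1>0$. Since $P'<0$, this gives $p(r)\le P(r/Q_2)-c_2Q_2^q$ on $[Q_2,2Q_2]$ with $c_2>0$. On the rest of $[r_2,R]$ we have $p(r)\le P(r/Q_2)$. Therefore
\[
u(r_2)=\int_{r_2}^Rp\,dr\le Q_2\,\big(\Gamma(r_2/Q_2)-c_2Q_2^q\big).
\]
This contradicts \eqref{match}, because $\eta=o(\gamma^{-q})$.

So there is no nonnegative nontrivial solution for small $R$, and we may also assume that $\mu<\mu_1(B_R)$. Any nontrivial solution $v$ then changes sign, and $\Phi'(v^\pm)v^\pm=0$. Since $s^{-1}\frac d{ds}\Phi(sv^\pm)$ is decreasing, $\Phi(v^\pm)=\sup_{s\ge0}\Phi(sv^\pm)$. By Lemma \ref{MP}, this supremum is at least $c^\ast$. Hence $\Phi(v)=\Phi(v^+)+\Phi(v^-)\ge2c^\ast$.
\end{proof}

\end{document}
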